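\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Bil}{Bil}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Qb{\overline{\Q}}
\def\OO{\mathcal O}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cJ{\mathcal J}
\def\cX{\mathcal X}
\def\HM{H^3_{\mathcal M}}
\def\HD{H^3_{\mathcal D}}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}

\title[$K_1$ of Jacobians of genus two and three]{$K_1$ of families of Jacobians of genus two and three over the rationals}
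\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two families of curves $C$ over $\Q$, of genus~2 and~3, with three and five explicit integral elements in $H^3_{\mathcal M}(C\times C,\Q(2))$.
For all but finitely many members the Jacobian has no extra endomorphisms, and the elements prove the surjectivity predicted by Beilinson's conjecture for this Jacobian.
In genus~2 they prove it for all powers of the curve and of its Jacobian.
We also prove a linear independence statement expected by A'Campo, Bekki and Horawa.
\end{abstract}

\keywords{$K_1$, higher Chow group, integrality, regulator, Beilinson's conjecture, hyperelliptic curve}
\subjclass[2020]{Primary: 19F27, 19E15; secondary: 11G30, 14C25}

\maketitle

\section{Introduction}

Beilinson's conjectures~\cite{Be} extend Dirichlet's unit theorem and the class number formula to smooth projective varieties $X$ over $\Q$.
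For $H^2(X)$, the role of the units is played by the integral elements of the motivic cohomology group $H^3_{\mathcal M}(X,\Q(2))$, a summand of $K_1(X)\otimes\Q$.
Their regulators, together with the classes of divisors, should define a $\Q$-structure on the Deligne cohomology group $H^3_{\mathcal D}(X_\R,\R(2))$.
In particular they should span it. We call this the \emph{existence part} of the conjecture for $X$.

Proving it requires enough elements that are defined over $\Q$, are integral at every prime, and have independent regulators.
For products of two modular curves, Beilinson obtained elements from modular units~\cite[\S6]{Be}, and Scholl settled their integrality~\cite{Sc}. See~\cite{Ne,Ra} for surveys.
Over $\C$, where rationality and integrality play no part, Collino constructed elements on hyperelliptic Jacobians~\cite{Co}, and Chen and Lewis showed that the regulator is surjective for general Abelian surfaces~\cite{CL}.

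The closest work to ours is that of A'Campo, Bekki and Horawa~\cite{ABH}.
They consider Jacobians of genus~2 curves over $\Q$ with Picard number~1, for which two independent integral elements are predicted.
They construct elements from torsion points, give a criterion for integrality, and prove independence for 41 curves by certified numerical integration.
They also write down an infinite family with two integral elements, whose independence they expect but leave open~\cite[\S1.9]{ABH}.
We know of no result in the literature giving the existence part for infinitely many Abelian surfaces over $\Q$ without extra endomorphisms, or for any such Abelian threefold.

In this article we prove the existence part in both situations. In genus~2 we obtain it for the surface $C\times C$ as well, where a third element is needed.
Here is a short form of the main result, Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:intro}
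Let $C$ be one of the curves
\begin{align}
\label{fam2} y^2&=x(x-1)\bigl(x^3+ax^2-(a+1)x+1\bigr) && (a\in\Z),\\
\label{fam3} y^2&=x(x^2-1)\bigl(x^4+ax^3+4x^2-ax-1\bigr) && (a\in 2+4\Z),
\end{align}
of genus $2$ and $3$, and let $J$ be its Jacobian.
For all but finitely many $a$ we have $\End(J_{\Qb})=\Z$, and the existence part of Beilinson's conjecture holds for $J$.
In the family~\eqref{fam2} it then holds for $C^k$ and $J^k$ for every $k\ge1$.
\end{theorem}

So we find as many independent integral elements as predicted: two on $J$ and three on $C\times C$ for~\eqref{fam2}, and five on $J$ for~\eqref{fam3}.
The family in~\cite{ABH} is~\eqref{fam2} with $a$ in $\frac14+\Z$, and we prove the independence expected there in Theorem~\ref{thm:ABH}.
We do not prove that the regulator is injective, and we do not relate it to an $L$-value.

Both families can be written as $Y^2=a-s(x)$, for a rational function $s$ that does not depend on $a$.
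Our elements are supported on the curve $s(x_1)=s(x_2)$ in $C\times C$.
Its diagonal component gives elements of the kind used in~\cite{Be,Co,ABH}.
The remaining ones come from units on the other components, which exist because of two identities, \eqref{eq:w} and~\eqref{eq:r}.
The first is a form of the discriminant of the cubic in~\eqref{fam2}, a polynomial familiar from the study of exceptional units~\cite{En,BJLR}.
The identities only give units after inverting~2.
To prove integrality at~2 we locate the components of positive genus in the stable reduction, and show that the functions have valuation zero there.

Independence follows from the growth of the regulators as $|a|$ tends to infinity.
This way of proving independence in an integral family was used for $K_2$ of curves by Liu and de Jeu~\cite{LJ} and by Brunault, de Jeu, Liu and Rodriguez Villegas~\cite{BJLR}.

The paper is organised as follows.
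Section~\ref{sec:conj} states the conjecture, and Section~\ref{sec:crit} gives an integrality criterion for hyperelliptic curves.
In Section~\ref{sec:fam} we construct the elements, prove that they are integral, and state the main result.
Its proof is completed in Sections~\ref{sec:indep} and~\ref{sec:end}, which treat the regulators and the endomorphism rings.
Section~\ref{sec:ABH} deals with the family of~\cite{ABH}.

\section{Beilinson's conjecture}\label{sec:conj}

Let $X$ be a smooth projective variety of dimension $e$ over a number field $K$.
The higher Chow group $\CH^e(X,1)_\Q$ is spanned by the finite sums
\begin{equation}\label{eq:cycle}
\sum_i \pi_{i*}(Z_i,u_i)\qquad\text{with}\qquad \sum_i\pi_{i*}\dv(u_i)=0,
\end{equation}
where $\pi_i\colon Z_i\to X$ is a map from a smooth projective curve and $u_i$ is a non-zero rational function on $Z_i$.
Let $\cX$ be a regular, flat and projective model of $X$ over $\OO_K$, or over a localisation of $\OO_K$.
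By the localisation sequence, the element~\eqref{eq:cycle} extends to $\cX$ if and only if its boundary
\begin{equation}\label{eq:boundary}
\sum_i\sum_V \ord_V(u_i)\,\pi_{i*}[V]\ \in\ \CH_1(\cX_v)_\Q
\end{equation}
vanishes at every closed point $v$ of the base.
Here $V$ runs through the components above $v$ of a normal proper model of $Z_i$ to which $\pi_i$ extends.

Now let $X$ be defined over $\Q$, and write $\HM(X)=H^3_{\mathcal M}(X,\Q(2))=\CH^2(X,1)_\Q$.
Scholl~\cite[Theorem~1.1.6]{Sc} defines a subspace $\HM(X)_\Z$ of \emph{integral} elements.
It is preserved by algebraic correspondences, and if $X$ has a regular, flat and projective model over $\Z$, then it consists of the elements that extend to that model.

We write $\HD(X)$ for $H^3_{\mathcal D}(X_\R,\R(2))$.
Up to a Tate twist, this is the space of classes of type $(1,1)$ in $H^2(X(\C),\R)$ on which the complex conjugation of $X(\C)$ acts by $-1$.
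Let $\NS(X)$ be the group of classes of divisors defined over $\Q$.
The regulator and the cycle class give a map
\[
r_X\colon \bigl(\HM(X)_\Z\oplus\NS(X)_\Q\bigr)\otimes\R\longrightarrow\HD(X),
\]
compatible with correspondences.
Beilinson conjectures that $r_X$ is an isomorphism (see~\cite[\S6]{Ne} or~\cite[Conjecture~2.8]{ABH}).
The existence part is the statement that $r_X$ is surjective.
On a surface, the regulator of~\eqref{eq:cycle} pairs with a closed real $(1,1)$-form $\alpha$ as a fixed non-zero multiple of
\begin{equation}\label{eq:reg}
\sum_i\int_{Z_i(\C)}\log|u_i|\,\pi_i^*\alpha ,
\end{equation}
and the class of a divisor pairs with $\alpha$ by integration.

Let $C$ be a hyperelliptic curve of genus $g\ge2$ over $\Q$, with involution $\iota$ and a rational Weierstrass point $O$.
Let $j\colon C\to J$ be the embedding in the Jacobian that maps $O$ to $0$.
Let $\theta$ be the class of the universal line bundle on $J\times C$, trivialised along $J\times O$.
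If $\Delta$ is the diagonal and $\Delta_\iota$ is the graph of $\iota$, then
\begin{equation}\label{eq:theta}
(j\times1)^*\theta=\Delta-O\times C-C\times O=\tfrac12(\Delta-\Delta_\iota)
\quad\text{in }\CH^1(C\times C)_\Q .
\end{equation}

Put $\Omega=H^0(C_\R,\Omega^1)$.
The space $\HD(C\times C)$ is the direct sum of the plane spanned by $O\times C$ and $C\times O$, and of a part contained in $H^1\otimes H^1$.
The latter has as a basis the forms
\begin{equation}\label{eq:forms}
\im\bigl(\mathrm{pr}_1^*\omega\wedge\overline{\mathrm{pr}_2^*\omega'}\bigr),
\end{equation}
with $\omega$ and $\omega'$ in a basis of $\Omega$.
By pairing with these forms, we identify it with the space $\Bil(\Omega)$ of real bilinear forms on $\Omega$.
Exchanging the two factors of $C\times C$ acts on it by transposition.

\begin{lemma}\label{lem:reduce}
If the image of $r_{C\times C}$ contains all symmetric forms in $\Bil(\Omega)$, then $r_J$ is surjective.
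If it contains $\Bil(\Omega)$, then $r_X$ is surjective for $X=C^k$ and $X=J^k$, for every $k\ge1$.
\end{lemma}

\begin{proof}
The correspondence $\theta$ maps $H^1(C)$ isomorphically onto $H^1(J)$.
Apply it in both factors and restrict to the diagonal of $J\times J$.
This gives a correspondence that maps $H^1(C)\otimes H^1(C)$ onto $H^2(J)$, and so maps $\Bil(\Omega)$ onto $\HD(J)$.
It is invariant under exchanging the factors, so the symmetric forms already map onto $\HD(J)$.

In the same way, $H^2(J^k)$ is spanned by the images of $H^1(C)\otimes H^1(C)$ under the correspondences attached to pairs of projections $J^k\to J$, equal or not.
Finally, $H^2(C^k)$ is spanned by pullbacks of $H^1(C)\otimes H^1(C)$ and of the class of $O$.
\end{proof}

As $\HD(J)$ has dimension $g(g+1)/2$, the first map in this proof identifies it with the symmetric forms.
If $\End(J)=\Z$, the conjecture therefore predicts the dimension $g(g+1)/2-1$ for $\HM(J)_\Z$, and $g^2-1$ for $\HM(C\times C)_\Z$.

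\section{An integrality criterion}\label{sec:crit}

We keep the curve $C$ of the previous section.
Let $Z$ be a smooth, projective and geometrically irreducible curve over $\Q$, with non-constant maps $p_1,p_2\colon Z\to C$ and a function $u$ in $\Q(Z)^\times$.
We make two assumptions:
\begin{itemize}
\item $p_2$ maps the zeroes and poles of $u$ to Weierstrass points;
\item $Z$ has an automorphism $\sigma$ with $u\circ\sigma=u$ and $p_i\circ\sigma=\iota\circ p_i$ for $i=1,2$.
\end{itemize}
By the first assumption,
\begin{equation}\label{eq:xi}
\xi(Z,u)=(p_1,p_2)_*(Z,u)-(p_1,\iota p_2)_*(Z,u)
\end{equation}
is an element of $\HM(C\times C)$.
It changes sign under $1\times\iota$, and by the second assumption also under $\iota\times1$.

Let $K$ be a number field over which $C$ has semistable reduction, and let $v$ be a finite place of $K$, with local ring $\OO_{(v)}$.
By a \emph{vertical valuation} of a curve over $K$ we mean the valuation given by a component above $v$ of a normal proper model, scaled so that it extends $v$.
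If $V$ is a vertical valuation of $Z_K$, we write $V_1$ and $V_2$ for its restrictions to $K(C)$ along $p_1$ and $p_2$.

For elements built on the diagonal, a necessary and sufficient condition for integrality is given in~\cite[Theorem~4.15]{ABH}.
The following sufficient condition applies to any $Z$.

\begin{prop}\label{prop:crit}
Suppose that at each finite place $v$ of $K$ one of the following holds.
\begin{enumerate}
\item There is a flat proper model $\cC_0$ of $C_K$ over $\OO_{(v)}$ with this property: for every vertical valuation $V$ with $V(u)\ne0$, the centres of $V_1$ and $V_2$ on $\cC_0$ are closed points at which $\cC_0$ is smooth.
\item The curve $C_K$ has $g$ distinct vertical valuations whose residue fields are function fields of geometrically irreducible curves of genus one. Moreover, $V(u)=0$ whenever $V_1$ and $V_2$ are both among these.
\end{enumerate}
Then $\xi(Z,u)$ is in $\HM(C\times C)_\Z$.
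\end{prop}

\begin{proof}
Write $\xi=\xi(Z,u)$, and let $\cC$ be the minimal regular model of $C_K$ over $\OO_K$.
The only singularities of $\cC\times_{\OO_K}\cC$ are ordinary double points at the pairs of nodes.
Blowing these up gives a regular model $\cX$ of $(C\times C)_K$.
It suffices to show that the boundary of $\xi_K$ on $\cX$ vanishes at every $v$.
Indeed, $\xi_K$ is then integral, and so is its push-forward $[K:\Q]\,\xi$.

(1) Let $\cC_1\to\cC_0$ be a desingularisation that is an isomorphism over the regular locus.
There is a morphism from $\cC_1$ to $\cC$ over $\OO_{(v)}$ (see~\cite[\S8.3, \S9.3]{Liu}).
Through a smooth closed point of $\cC_1$ there passes a section over the strict henselisation.
Its image is a section of the regular model $\cC$, and so lies in the smooth locus~\cite[\S3.1, Proposition~2]{BLR}.

Hence every component $V$ with $V(u)\neq0$ is mapped by $p_1$, $p_2$ and $\iota p_2$ to smooth closed points of $\cC$.
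The blow-up changes nothing above pairs of such points, so $V$ is contracted in $\cX$.
Thus every term in~\eqref{eq:boundary} is zero.

(2) Any regular proper model arises from $\cC$ by blowing up closed points, which adds only rational components.
So the $g$ curves of genus one are components of $\cC_v$.
They account for the whole genus. Therefore the other components are rational, the dual graph is a tree, and $J_K$ extends to an Abelian scheme $\cJ$ over $\OO_{(v)}$.
The map $j$ extends to $\cC\to\cJ$ by~\cite[\S8.4, Corollary~6]{BLR}.
It contracts the rational components and maps the others to translates of elliptic curves.

We claim that $(j\times j)_*\xi_K$ has boundary zero on $\cJ\times\cJ$.
This can be checked over the algebraic closure of the residue field.
The boundary is a combination of cycles $[D]-[(1\times(-1))D]$, where the curve $D$ is the image of a component $V$ with $V(u)\ne0$.
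By assumption one of the two projections of $D$ is a point.
So $D$ is a translate of $E\times0$ or $0\times E$ for an elliptic curve $E$ in $\cJ_v$, and $(1\times(-1))D$ is a translate of the same curve.
Over the algebraic closure of a finite field, zero-cycles of degree zero are torsion, so translations act trivially on $\CH_1\otimes\Q$.
This proves the claim.

It follows that $(j\times j)_*\xi_K$ extends to an element $\beta$ on $\cJ\times\cJ$.
By~\eqref{eq:theta} and the behaviour of $\xi$ under the two involutions, the correspondence $\theta\times\theta$ maps $(j\times j)_*\xi_K$ back to $\xi_K$.
The scheme $\cJ\times\cJ\times\cX$ over $\OO_{(v)}$ is regular, so the two pullbacks of $\theta$ extend to it as classes of line bundles.
Pull back $\beta$ to this scheme, multiply by these two classes, and push forward to $\cX$.
The result extends $\xi_K$ over $\OO_{(v)}$, so the boundary of $\xi_K$ at $v$ is zero.
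\end{proof}

To apply part~(2) in residue characteristic~2 we need to find components of genus one.
The next lemma is a simple case of the known method for finding the stable reduction of a $p$-cyclic cover in residue characteristic $p$ (see~\cite{LM}).

\begin{lemma}\label{lem:tail}
Let $v$ be a valuation of $\Qb$ with $v(2)=1$ and valuation ring $\OO$.
Let $F$ be in $\OO[k]$, and let $\lambda$ in $\OO$ satisfy $v(\lambda)\le\frac12$ and $F'/\lambda\in\OO[k]$.
Suppose that the reduction of $F'/\lambda$ has a zero $\kappa$ of order exactly two, and that the reduction of $F$ does not vanish at $\kappa$.
Choose $\pi$ with $\pi^3=4/\lambda$.

Then there is a $k_0$ in $\OO$ with reduction $\kappa$ and $v(F'(k_0))\ge1$ such that the Gauss valuation in $X=(k-k_0)/\pi$ extends to a vertical valuation of the curve $y^2=F(k)$ with residue field of genus one.
\end{lemma}

\begin{proof}
Write $F(k+h)=\sum_iF_i(k)h^i$, with $F_i$ in $\OO[k]$.
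The polynomial $(F_1^2-4F_0F_2)/\lambda^2$ is in $\OO[k]$ and has the same reduction as $(F'/\lambda)^2$.
So it has a root $k_0$ with reduction $\kappa$.
We now evaluate all $F_i$ at $k_0$.
Then $F_0$ is a unit and $v(F_1)\ge1$.
The coefficient $3F_3/\lambda$ of $h^2$ in $F'(k_0+h)/\lambda$ is a unit, because $\kappa$ is a zero of order exactly two.

Since $F_1^2=4F_0F_2$, we have $F_0+F_1h+F_2h^2=(b_0+b_1h)^2$, with $b_0$ a unit and $b_1$ in $\OO$.
Substituting $h=\pi X$ and $y=b_0+b_1\pi X+2U$ gives
\[
U^2+(b_0+b_1\pi X)U=\sum_{i\ge3}\tfrac14F_i\pi^iX^i .
\]
As $v(\pi)\ge\frac12$, this equation is integral, and it reduces to $U^2+\gamma U=\gamma_3X^3+\gamma_4X^4$ with $\gamma\gamma_3\ne0$.
Adding a quadratic polynomial in $X$ to $U$ replaces the term in $X^4$ by a linear term.
So the reduction is an elliptic curve.
\end{proof}

The numbers used in this proof lie in a number field that depends only on $F$ and $\lambda$.
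So a single field $K$ serves for all places above~2.

\section{\texorpdfstring{$K_1$}{K1} of two families of hyperelliptic curves}\label{sec:fam}

\subsection{The families}\label{sub:fam}
For $g=2$ and $g=3$ we define polynomials $d(x)$ and $n(x)$ by
\[
\begin{array}{lll}
g=2:\quad & d=x^2-x,\quad & n=x^3-x+1,\\[2pt]
g=3:\quad & d=x^3-x,\quad & n=x^4+4x^2-1.
\end{array}
\]
Put $P_s(x)=n(x)+s\,d(x)$, which is monic of degree $g+1$ in $x$.
The curves~\eqref{fam2} and~\eqref{fam3} are
\[
C_a\colon\ y^2=f_a(x),\qquad f_a=d\,P_a .
\]
We take $O$ to be the point at infinity.
Let $c_0=\infty$, and let $c_1,\dots,c_g$ be the roots of $d$.
For $g=2$ we have $P_s(0)=P_s(1)=1$, and for $g=3$ we have $P_s(0)=-1$ and $P_s(\pm1)=4$.

The discriminant of $P_s$ is
\begin{equation}\label{eq:disc}
\begin{array}{ll}
M^2-32\quad\text{with}\quad M=s^2+s-3 &\quad (g=2),\\[2pt]
4(s^6-8s^4-272s^2-1600)&\quad (g=3).
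\end{array}
\end{equation}
Both polynomials have only simple roots, and none of these is rational.
For the first this is clear.
The second equals $256(t^3-2t^2-17t-25)$ with $t=s^2/4$, and this cubic is irreducible modulo~2.
So $C_a$ has genus $g$ for every rational $a$.
The monodromy group of $P_s$ over $\C(s)$ is transitive and generated by transpositions, so it is the full symmetric group on the roots.

From now on $s$ also denotes the function $-n(x)/d(x)$, so that $x$ is a root of $P_s$.
This function has simple poles at $c_0,\dots,c_g$ and no other poles.
With $Y=y/d(x)$, the equation of $C_a$ becomes
\[
Y^2=a-s .
\]

\subsection{Construction of the elements}\label{sub:elements}
Let $S$ be the smooth projective curve with function field $\Q(x_1,x_2)$, where $x_1$ and $x_2$ are roots of $P_s$.
There are two cases. Either $x_1=x_2=x$, and $S$ is the $x$-line, or $x_1\ne x_2$.
In both cases $S$ is geometrically irreducible and does not depend on $a$.

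The polynomial $P_s$ splits over $\Q((1/s))$, with one root tending to each $c_i$.
So $1/s$ is a local parameter at every point of $S$ above $s=\infty$. We call these points \emph{cusps}.
They correspond to the pairs $(c_i,c_i)$ in the first case, and to the pairs $(c_i,c_l)$ with $i\ne l$ in the second.

Let $Z$ be the double cover $Y^2=a-s$ of $S$.
It is ramified at the cusps, hence geometrically irreducible, and it maps to $C_a$ by $p_i=(x_i,Y)$.
Let $u$ be a function on $S$ with divisor supported in the cusps.
Then the two assumptions of Section~\ref{sec:crit} hold, with $\sigma$ given by $Y\mapsto-Y$.
We write $\xi(u)$ for the resulting element~\eqref{eq:xi} of $\HM(C_a\times C_a)$.

We now give such functions for $x_1\neq x_2$. Denote the remaining roots of $P_s$ by $x_3$, or by $x_3$ and $x_4$.

For $g=2$, put $\delta=(x_1-x_2)(x_1-x_3)(x_2-x_3)$ and $w=(M+\delta)/2$.
By~\eqref{eq:disc},
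\begin{equation}\label{eq:w}
w^2-Mw+8=0 .
\end{equation}

For $g=3$, put $r=x_1x_2+x_3x_4=x_1x_2-(x_1x_2)^{-1}$.
This is a root of the cubic resolvent of $P_s$, that is, $r^3-4r^2+(4-s^2)r-16=0$. We rewrite this as
\begin{equation}\label{eq:r}
r\,(r-2-s)(r-2+s)=16 .
\end{equation}

We let $m=3$ if $g=2$ and $m=5$ if $g=3$, and define $u_1,\dots,u_m$ by Table~\ref{tab:units}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l|l}
\hline
$g$ & on $S$ with $x_1=x_2=x$ & on $S$ with $x_1\ne x_2$\\
\hline
$2$ & $u_1=x$,\ \ $u_2=x-1$ & $u_3=\frac18w^2$\\
$3$ & $u_1=x$,\ \ $u_2=\frac12(x-1)^2$,\ \ $u_3=\frac12(x+1)^2$ & $u_4=\frac14r$,\ \ $u_5=\frac12(r-2-s)$\\
\hline
\end{tabular}
\vskip 7pt
\caption{\label{tab:units}The functions $u_1,\dots,u_m$.}
\end{table}

\begin{lemma}\label{lem:units}
Each $u_i$ and its inverse are integral over $\Z[\frac12][s]$.
In particular, the divisor of $u_i$ is supported in the cusps.
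\end{lemma}

\begin{proof}
For $1\le l\le g$, the function $x-c_l$ is a root of a monic polynomial over $\Z[s]$ whose constant term $P_s(c_l)$ is a unit of $\Z[\frac12]$.
For the other functions, use~\eqref{eq:w} and~\eqref{eq:r}.
\end{proof}

\subsection{Integrality of the elements}

\begin{theorem}\label{thm:int}
Let $a$ be an integer, with $a\equiv2\pmod4$ if $g=3$.
Then $\xi(u_1),\dots,\xi(u_m)$ are in $\HM(C_a\times C_a)_\Z$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:crit}, with $K$ sufficiently large.

\smallskip
\emph{Places $v$ not above $2$.}
Let $\cC_0$ be the model given by $y^2=f_a(x)$ and the usual chart at infinity.
The polynomial $f_a$ is monic of odd degree, and $c_1,\dots,c_g$ are simple roots of its reduction.
So $\cC_0$ is smooth at the closed points above $x=c_0,\dots,c_g$.

If $V(u_i)\ne0$, then $V(s)<0$ by Lemma~\ref{lem:units}.
For $l=1,2$ we have $s=-n(x_l)/d(x_l)$, so either $V(x_l)<0$, or $V(x_l)\ge0$ and $V(d(x_l))>0$.
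In both cases $V_l$ is centred at one of these smooth points.
So condition~(1) holds.

\smallskip
\emph{Places $v$ above $2$, for $g=2$.}
We normalise $v(2)=1$ and put $q=x^2-x+1$. We have
\[
f_a=x^5+(a-1)x^4-(2a+1)x^3+(a+2)x^2-x,\qquad f_a'\equiv q^2\pmod2 .
\]
At a root $\kappa$ of $q$ in $\F_4$, the reduction of $f_a$ takes the value $\kappa+a\ne0$.
Lemma~\ref{lem:tail} with $\lambda=1$ therefore gives two vertical valuations of genus one, one for each $\kappa$.

Suppose that $V_1$ is one of them, and write $x=x_1$.
Then $x$ has residue $\kappa$, so $V(x)=V(x-1)=0$. This deals with $u_1$ and $u_2$.

In the notation of the lemma, $x=k_0+\pi X$ with $v(\pi)=\frac23$ and $v(f_a'(k_0))\ge1$.
The last inequality gives $v(q(k_0))\ge\frac12$, and so $V(q)\ge\frac12$.
Now
\[
d^2M=n^2-nd-3d^2=q^3+2x(x-1)^2(q-2x),
\]
which shows that $V(M)\ge\frac32$.
The Newton polygon of~\eqref{eq:w} then forces $V(w)=\frac32$.
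Hence $V(u_3)=0$, and condition~(2) holds.

\smallskip
\emph{Places $v$ above $2$, for $g=3$.}
We have
\[
P_a(1+h)=h^4+(4+a)h^3+(10+3a)h^2+(12+2a)h+4 .
\]
Substitute $x=1+\sqrt2\,k$.
Then $d/2$, $P_a/4$ and $F=f_a/8$ are in $\Z[\sqrt2][k]$. Since $a\equiv2\pmod4$, modulo~2 they satisfy
\begin{gather*}
d/2\equiv k^2+\sqrt2\,(k^3+k),\qquad P_a/4\equiv k^4+1+\sqrt2\,k^3,\\
F\equiv(k^3+k)^2+\sqrt2\,(k^7+k^3+k).
\end{gather*}
So $F'/\sqrt2$ reduces to $(k^3+k+1)^2$, and the reduction of $F$ takes the value~1 at each of the three roots $\kappa$ of $k^3+k+1$.
Lemma~\ref{lem:tail} with $\lambda=\sqrt2$ gives three vertical valuations of genus one.
For each of them $k$ has residue $\kappa\ne0$, so $x$ has valuation~0, and $x-1$ and $x+1$ have valuation~$\frac12$.
This deals with $u_1$, $u_2$ and $u_3$.

For $u_4$ and $u_5$, suppose that $V_1$ and $V_2$ correspond to the roots $\kappa_1$ and $\kappa_2$.
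For $l=1,2$, the function $(a-s)/2=(P_a(x_l)/4)/(d(x_l)/2)$ has residue
\[
(\kappa_l^4+1)/\kappa_l^2=\kappa_l+1 .
\]
Hence $\kappa_1=\kappa_2$, and since $a/2$ is odd, $s/2$ has residue $\kappa_1$.
Write $x_l=1+\sqrt2\,k_l$. Then $V(k_1+k_2)>0$, and from
\[
x_1x_2=1+\sqrt2\,(k_1+k_2)+2k_1k_2
\]
we get $V(x_1x_2\pm1)>\frac12$.
As $r=(x_1x_2-1)(x_1x_2+1)/(x_1x_2)$, this gives $V(r)>1$.
So both functions $(r-2\pm s)/2$ have residue $1+\kappa_1\ne0$.
In particular $V(u_5)=0$, and~\eqref{eq:r} gives $V(r)=2$, that is, $V(u_4)=0$.
Again condition~(2) holds.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $C_a$ be the curve~\eqref{fam2} or~\eqref{fam3}, of genus $g$, and let $J_a$ be its Jacobian.
The elements $\xi(u_1),\dots,\xi(u_m)$ are integral, and the following hold if $|a|$ is large enough.
\begin{enumerate}
\item If $g=2$, their regulators and the class of $\Delta-\Delta_\iota$ form a basis of $\Bil(\Omega)$.
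The map $r_X$ is surjective for $X=C_a^k$ and $X=J_a^k$, for all $k\ge1$.
\item If $g=3$, their regulators and the class of $\Delta-\Delta_\iota$ form a basis of the symmetric forms in $\Bil(\Omega)$.
The map $r_{J_a}$ is surjective.
\item The ring of endomorphisms of $J_a$ over $\Qb$ is $\Z$.
\end{enumerate}
Each isomorphism class of curves over $\Qb$ contains $C_a$ for only finitely many $a$.
\end{theorem}

\begin{proof}
Integrality is Theorem~\ref{thm:int}.
The statements about bases are proved in Section~\ref{sec:indep}, and surjectivity follows from them by Lemma~\ref{lem:reduce}.
The remaining assertions are proved in Section~\ref{sec:end}.
\end{proof}

\section{Linear independence of the elements}\label{sec:indep}

\subsection{The limit of the regulator}
Let $W$ be the space of differentials on the $x$-line over $\R$ with at most simple poles at $c_0,\dots,c_g$ and no other poles.
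These are the $\eta=N(x)\,\mathrm dx/d(x)$ with $N$ a real polynomial of degree less than $g$.
Let $\rho_i$ be the residue of $\eta$ at $c_i$. Taking residues identifies $W$ with the hyperplane $\sum_i\rho_i=0$ in $\R^{g+1}$.
For a second differential $\eta'$ we write $\rho_i'$.
The map $\eta\mapsto\eta/Y=N(x)\,\mathrm dx/y$ identifies $W$ with $\Omega$, for every $a$.

On $Z$ we have
\[
p_1^*(\eta/Y)\wedge\overline{p_2^*(\eta'/Y)}=\frac{x_1^*\eta\wedge\overline{x_2^*\eta'}}{|a-s|},
\]
and the right-hand side comes from $S$.
So by~\eqref{eq:reg} and~\eqref{eq:forms}, the regulator of $\xi(u)$ is a fixed non-zero multiple of the bilinear form
\begin{equation}\label{eq:B}
B_u(\eta,\eta')=\re\,\frac{\sqrt{-1}}{4\pi}\int_{S(\C)}\log|u|\;\frac{x_1^*\eta\wedge\overline{x_2^*\eta'}}{|a-s|}.
\end{equation}
Similarly, the class of $\Delta-\Delta_\iota$ is a fixed non-zero multiple of the form $B_\Delta$ given by the same integral over the $x$-line, without the factor $\log|u|$.

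For a cusp $Q$ of $S$, let $(c_{i(Q)},c_{l(Q)})$ be the corresponding pair.
We define bilinear forms on $W$, independent of $a$, by
\[
T_u(\eta,\eta')=\sum_Q\ord_Q(u)\,\rho_{i(Q)}\,\rho'_{l(Q)},\qquad
T_\Delta(\eta,\eta')=\sum_{i=0}^g\rho_i\rho_i' .
\]

\begin{prop}\label{prop:limit}
Let $L=\log|a|$. As $|a|\to\infty$ we have
\[
|a|\,B_u=-\tfrac12L^2\,T_u+O(L),\qquad |a|\,B_\Delta=L\,T_\Delta+O(1).
\]
\end{prop}

\begin{proof}
Fix $\eta$ and $\eta'$, and a real number $R>1$ that exceeds the absolute values of the roots of~\eqref{eq:disc}.
On the compact part $|s|\le R$ of $S(\C)$, the two differentials are holomorphic and $\log|u|$ is bounded.
So this part contributes $O(1/|a|)$ to~\eqref{eq:B}.

The rest of $S(\C)$ consists of one disc $|s|>R$ around each cusp $Q$.
There we have
\[
x_1^*\eta=\bigl(-\rho_{i(Q)}s^{-1}+O(s^{-2})\bigr)\mathrm ds,\qquad \log|u|=-\ord_Q(u)\log|s|+O(1),
\]
and similarly for $x_2^*\eta'$.
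With $\mathrm dA$ the Lebesgue measure, these discs together contribute
\[
\frac1{2\pi}\int_{|s|>R}\frac{-T_u(\eta,\eta')\log|s|+O(1)}{|s|^2\,|a-s|}\,\mathrm dA ,
\]
where the $O(1)$ does not depend on $a$.
For $B_\Delta$ the numerator is $T_\Delta(\eta,\eta')+O(1/|s|)$ instead.

For $e=0,1$ we have
\begin{equation}\label{eq:model}
\frac1{2\pi}\int_{|s|>R}\frac{(\log|s|)^e}{|s|^2\,|a-s|}\,\mathrm dA=\frac{L^{e+1}}{(e+1)|a|}+O\Bigl(\frac{L^e}{|a|}\Bigr).
\end{equation}
Indeed, for $R<|s|\le|a|/2$ we can use $|a-s|^{-1}=|a|^{-1}+O(|s|/|a|^2)$, which gives the main term and the stated error.
For $|s|>|a|/2$ we substitute $s=at$, and obtain $O(L^e/|a|)$ because $(1+|\log|t||)\,|t|^{-2}\,|1-t|^{-1}$ is integrable on $|t|>\frac12$.
The same splitting shows that the integral with $1/|s|$ in place of $(\log|s|)^e$ is $O(1/|a|)$.
Together with~\eqref{eq:model}, this gives both formulae.
\end{proof}

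\subsection{End of the proof of Theorem~\ref{thm:main}(1) and (2)}
We show that $T_{u_1},\dots,T_{u_m}$ and $T_\Delta$ are linearly independent.
By Proposition~\ref{prop:limit}, the forms $B_{u_1},\dots,B_{u_m}$ and $B_\Delta$ are then independent for large $|a|$.
This suffices, because $m+1$ is the dimension of $\Bil(W)$ if $g=2$, and of its symmetric part if $g=3$.
In the latter case all our forms are symmetric, as the $u_i$ are invariant under exchanging $x_1$ and $x_2$.

The divisors of $u_1,\dots,u_g$ on the $x$-line are non-zero multiples of the $(c_i)-(c_0)$.
So $T_{u_1},\dots,T_{u_g}$ span the space of forms
\begin{equation}\label{eq:diag}
\sum_{i=0}^g\mu_i\,\rho_i\rho_i'\qquad\text{with}\qquad\sum_{i=0}^g\mu_i=0 .
\end{equation}

(1) Let $g=2$.
The forms~\eqref{eq:diag} and $T_\Delta$ span the same space as the three forms $\rho_i\rho_i'$, which are a basis of the symmetric forms on $W$.
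By~\eqref{eq:w} we have $u_3=(M+\delta)/(M-\delta)$.
At a cusp, $M$ has a double pole and $(M+\delta)(M-\delta)=32$, so $u_3$ has order $\pm4$.
Permuting the roots multiplies $\delta$, and so this order, by the sign of the permutation. Therefore
\[
T_{u_3}=\pm4\sum_{i\in\Z/3\Z}\bigl(\rho_i\rho'_{i+1}-\rho_{i+1}\rho'_i\bigr)=\pm12\,(\rho_0\rho_1'-\rho_1\rho_0').
\]
This form is alternating and non-zero, so the four forms are independent.

(2) Let $g=3$.
There are three partitions $\alpha$ of $\{0,1,2,3\}$ into two pairs.
Let $\varepsilon_\alpha$ in $W$ have residue $1$ on the pair containing $0$, and residue $-1$ on the other pair.
These three elements form a basis of $W$, and we write forms as matrices in this basis.
Then $T_\Delta$ is four times the identity.
The form~\eqref{eq:diag} has zero diagonal, and its three off-diagonal entries are the scalar products of $(\mu_i)$ with the $\varepsilon_\alpha$.
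So the forms~\eqref{eq:diag} give all symmetric matrices with zero diagonal.

The expansion of $r$ at a cusp depends only on the partition containing the pair $\{i(Q),l(Q)\}$, and the three partitions give the three roots of~\eqref{eq:r} in $\Q((1/s))$.
For each root, one of the three factors in~\eqref{eq:r} has order~2 and the other two have order~$-1$. Different roots give different factors of order~2.
Let $\Sigma_\alpha$ be the sum of $\rho_i\rho_l'$ over the four ordered pairs $(i,l)$ with $\{i,l\}$ in $\alpha$.
Its matrix is diagonal, with entry $4$ in position $\alpha$ and $-4$ in the other two positions.
With a suitable numbering of the partitions we find
\begin{align*}
T_{u_4}&=2\Sigma_1-\Sigma_2-\Sigma_3=\operatorname{diag}(16,-8,-8),\\
T_{u_5}&=2\Sigma_2-\Sigma_1-\Sigma_3=\operatorname{diag}(-8,16,-8).
\end{align*}
These two matrices and $T_\Delta$ span the diagonal matrices, so the six forms are independent.
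\qed

\section{Endomorphisms of the Jacobians}\label{sec:end}

Let $U$ be the affine $a$-line with the roots of~\eqref{eq:disc} removed.
Let $\Gamma$ be the monodromy group of the family $C_a$ over $U(\C)$. It acts on the first homology group $H$ of a fibre and preserves the intersection pairing $\langle\,,\rangle$.

\begin{lemma}\label{lem:mono}
Let $E$ be a field of characteristic zero.
An endomorphism of $H\otimes E$ that commutes with a subgroup of finite index in $\Gamma$ is a scalar.
\end{lemma}

\begin{proof}
At a root of~\eqref{eq:disc}, exactly two roots of $P_a$ come together and $C_a$ acquires one node.
By the Picard--Lefschetz formula, $\Gamma$ is generated by the transvections $z\mapsto z\pm\langle z,\gamma\rangle\gamma$, where $\gamma$ runs through the set $\cD$ of all $\Gamma$-translates of the vanishing cycles.

We first show that $\cD$ spans $H\otimes\Q$.
The curve $C_a$ is the quadratic twist by $a$ of $y^2=d\cdot(d+n/a)$.
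As $a\to\infty$, the latter curve degenerates to two lines meeting in $g+1$ nodes, so its local monodromy is unipotent.
The monodromy of $C_a$ around $\infty$ is therefore minus a unipotent map, and $\Gamma$ fixes no non-zero vector.
A vector orthogonal to $\cD$ is fixed by $\Gamma$, so $\cD$ spans.

The group $H/2H$ consists of the even sets of Weierstrass points up to complement, and the pairing is the parity of the size of the intersection.
Each $\gamma$ in $\cD$ gives a pair of roots of $P_a$.
Every pair occurs, because the monodromy permutes these roots by the full symmetric group.
If two pairs have exactly one root in common, then the corresponding cycles have odd intersection number.
As there are at least three roots, any two elements of $\cD$ are joined by a chain in $\cD$ in which consecutive cycles have non-zero intersection number.

Now let $\phi$ be an endomorphism as in the statement.
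For each $\gamma$ in $\cD$ it commutes with a non-trivial power of the transvection, and so with $z\mapsto\langle z,\gamma\rangle\gamma$.
Hence there is a scalar $t_\gamma$ with $\phi\gamma=t_\gamma\gamma$ and $\langle\phi z,\gamma\rangle=t_\gamma\langle z,\gamma\rangle$ for all $z$.
Taking $z=\gamma'$ shows that $t_\gamma=t_{\gamma'}$ whenever $\langle\gamma',\gamma\rangle\ne0$.
So all $t_\gamma$ are equal, and $\phi$ is a scalar.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Fix a prime $\ell$, and let $G$ be the image of the \'etale fundamental group of $U$ over $\Q$ acting on $H\otimes\Z_\ell$.
We use the following theorem of Cadoret and Tamagawa~\cite[Theorem~1.1 and \S5]{CT}.
For an Abelian scheme over a curve over a number field, and for all but finitely many rational points of the curve, the image of Galois on the $\ell$-adic Tate module of the fibre is open in the image of the fundamental group.

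For such a point $a$ of $U$, an endomorphism of $J_a$ over $\Qb$ commutes with an open subgroup of $G$.
It therefore commutes with a subgroup of finite index in $\Gamma$, and is a scalar by Lemma~\ref{lem:mono}.
This proves~(3).
Finally, $\Gamma$ is infinite, so the map from $U$ to the moduli space of curves is not constant and has finite fibres.
\end{proof}

\section{The family of A'Campo, Bekki and Horawa}\label{sec:ABH}

In~\cite[\S1.9]{ABH} the authors consider the curves
\begin{equation}\label{eq:ABH}
y^2+x(x-1)y=x(x-1)\bigl(x^3+tx^2-(t+1)x+1\bigr).
\end{equation}
Completing the square turns~\eqref{eq:ABH} into $C_a$ with $g=2$ and $a=t+\frac14$.
To each of the points $P=(0,0)$ and $P=(1,0)$ they attach the element
\[
\alpha_P=(\Delta,\varphi)-(P\times C_a,\varphi)-(C_a\times O,\varphi),
\]
where $\varphi$ is a constant multiple of $x-x(P)$.
They observe that the resulting classes are integral when $t$ is an integer, and expect them to be independent for generic $t$.
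Up to a non-zero constant, the regulator determinant in~\cite[Theorem~1.2]{ABH} is
\[
R(t)=\det\Bigl(\int_\C\frac{\chi(x)\,\psi(x)}{|f_a(x)|}\,\mathrm dA\Bigr)_{\chi,\psi},
\]
with rows $\chi=1,\ \re x,\ |x|^2$ and columns $\psi=\log|x|,\ \log|x-1|,\ 1$.

\begin{theorem}\label{thm:ABH}
We have
\[
\lim_{|t|\to\infty}\frac{|t|^3R(t)}{\log^5|t|}=6\pi^3 .
\]
For all but finitely many integers $t$, the regulators of $\alpha_{(0,0)}$ and $\alpha_{(1,0)}$ are linearly independent modulo the classes of $\Delta$, $O\times C_a$ and $C_a\times O$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:limit} does not require $a$ to be an integer.
Let $\eta_1=\mathrm dx/d(x)$ and $\eta_2=x\,\mathrm dx/d(x)$.
The columns of the matrix are $2\pi$ times the values of $B_x$, $B_{x-1}$ and $B_\Delta$ at $(\eta_1,\eta_1)$, $(\eta_1,\eta_2)$ and $(\eta_2,\eta_2)$.
The residues at $0,1,\infty$ are $(-1,1,0)$ for $\eta_1$ and $(0,1,-1)$ for $\eta_2$.
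So the corresponding values of $T_x$, $T_{x-1}$ and $T_\Delta$ form the matrix
\[
\begin{pmatrix}1&1&2\\0&1&1\\-1&0&2\end{pmatrix},
\]
of determinant~3.
By Proposition~\ref{prop:limit} the limit is $(2\pi)^3\cdot(-\frac12)^2\cdot3=6\pi^3$.

The forms~\eqref{eq:forms} vanish on horizontal and vertical curves.
So the component in $\Bil(\Omega)$ of the regulator of $\alpha_P$ is a non-zero multiple of $B_{x-x(P)}$ plus a multiple of $B_\Delta$.
The independence therefore follows from $R(t)\ne0$.
\end{proof}

\end{document}
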